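\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\pois}{\mathrm{Pois}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of reconstruction of colourings below freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Sly and Zhang that, for large $k$, the $k$-colouring model on trees is reconstructible strictly below its freezing threshold. The proof gives the explicit range $d\ge k(\log k+\log\log k+0.97)$.
\end{abstract}

\section{Introduction}

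A broadcast process passes a spin from the root of a tree to its descendants through independent noisy channels. The reconstruction problem is to decide whether the spins at level $n$ retain information about the root as $n\to\infty$. It has been studied in probability, information theory and statistical physics \cite{EKPS,MP,MM}. Proper colourings are a central example because of their connection with the colouring of sparse random graphs.

With $k$ colours and $d$ children per vertex, the transition takes place on the scale
\begin{equation}\label{eq:scale}
d=k(\log k+\log\log k+\beta),
\end{equation}
where $\beta$ is fixed and $k$ is large. Sly \cite{Sly} proved non-reconstruction for $\beta<1-\log 2$, and the leading order was also obtained by Bhatnagar, Vera, Vigoda and Weitz \cite{BVVW}. For $\beta>1$ the leaves determine the root with probability bounded away from zero \cite{MP,Sem,Sly}. This phenomenon, called freezing, does not occur for $\beta<1$ \cite{Sem,Mol}.

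Sly and Zhang \cite{SZ} proved that reconstruction nevertheless persists for $\beta$ slightly less than~$1$. They construct a law for the largest posterior probability that is stochastically dominated by its image under the tree recursion, using a family of heavy-tailed measures and a stable limit theorem. They then permute the observed colours at random to turn this law into an exact fixed point, and pass from Poisson to regular trees by truncation.

Here we prove their theorem by following a single number up the tree: the Hellinger affinity between the laws of the leaves under two different root colours. The argument is self-contained, treats regular and Poisson trees together, and gives an explicit constant.

\subsection{Definitions and Main Result}

Let $\mathcal{T}_d$ denote the $d$-ary tree, and $\mathcal{T}_{\pois(d)}$ the Galton--Watson tree with $\pois(d)$ offspring. Given a tree $T$ with root $\rho$, the \emph{$k$-colouring model} assigns to $\rho$ a uniform colour $\sigma_\rho\in[k]=\{1,\dots,k\}$. Each child of a vertex $v$ then independently receives a uniform colour from $[k]\setminus\{\sigma_v\}$. We write $T_n$ for the tree up to level $n$, and $L_n$ for the (possibly empty) set of vertices at level $n$.

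\begin{defn*}[Reconstruction]
The model is \emph{reconstructible} if $\limsup_{n\to\infty}\Delta_n>0$, where
\[
\Delta_n:=\E_T\,\dtv\big(P(\sigma_{L_n}=\cdot\mid T,\sigma_\rho=1),\,P(\sigma_{L_n}=\cdot\mid T,\sigma_\rho=2)\big).
\]
By symmetry, any other pair of distinct colours gives the same quantity.
\end{defn*}

\begin{defn*}[Freezing]
The model is \emph{frozen} if the probability that $T_n$ and $\sigma_{L_n}$ determine $\sigma_\rho$ does not tend to $0$ as $n\to\infty$.
\end{defn*}

The following is Theorem~1.1 of \cite{SZ}, where the constant $\beta^*<1$ is not specified.

\begin{thm}\label{thm:main}
Let $\beta^*=0.97$. There is an absolute constant $k_0$ such that, whenever $k\ge k_0$ and
\begin{equation}\label{eq:regime}
d\ge k(\log k+\log\log k+\beta^*),
\end{equation}
the $k$-colouring model is reconstructible on $\mathcal{T}_d$ and on $\mathcal{T}_{\pois(d)}$. In fact $\Delta_n\ge 1-1/d$ for every $n\ge1$.
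\end{thm}

\subsection{Motivation from Statistical Physics}

As the average degree of a random graph grows, its colourings are predicted to split into clusters, and later to acquire vertices whose colour is constant on a cluster \cite{ZK}. The first transition is identified with reconstruction on trees \cite{MM} and the second with freezing. Rigorous results on these transitions appear in \cite{AC,Mol}. Theorem~\ref{thm:main} separates the two tree thresholds by an interval of degrees of length linear in $k$.

At a physics level of rigour, Budzynski and Semerjian \cite{BS} characterised the critical value of $\beta$ in \eqref{eq:scale} by a functional equation. They estimated it numerically as $0.871$ and derived the lower bound $1+\log(2(\sqrt2-1))\approx0.812$. Wang, Yin, Yu and Zhang \cite{WYYZ} recently proved that this critical value governs reconstruction in random $k$-SAT, by analysing a limiting recursion on measures. We do not attempt to reach the sharp constant.

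\subsection{Outline of the proof}

The Hellinger affinity, also called the Bhattacharyya coefficient, is multiplicative over the subtrees of the root. In Section~\ref{sec:rec} this gives a recursion for a suitable multiple $y_n$ of the affinity at level $n$. A first bound has the form $y_{n+1}\le\lambda e^{y_n}$, where $\lambda\approx e^{-\beta}$. It keeps $y_n$ bounded when $\lambda\le1/e$, which only recovers the freezing threshold.

The improvement comes from an inequality on the simplex, proved in Section~\ref{sec:proof}. It shows that the first bound has slack proportional to the probability of guessing the root incorrectly. That probability cannot be too small, because even the colours of its children may fail to determine the root. The result is $y_{n+1}\le\lambda e^{-\lambda/12}e^{y_n}$, and the extra factor takes us below $\beta=1$.

Following the Bhattacharyya coefficient through a tree recursion is a standard technique for low-density parity-check codes \cite{KM}. Wang, Kulkarni and Poor \cite{WKP} extended it to larger alphabets, and sharpened it in the binary case by tracking a second parameter. A related square-root weighting of the messages appears in the analysis of \cite{BS}. The step that we believe to be new is the combination of Lemmas~\ref{lem:simplex} and~\ref{lem:error}.

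\section{The tree recursion}\label{sec:rec}

Throughout, $k\ge7$, $d>0$, and $d_\rho$ is the number of children of the root. For $s\in[0,1]$ let $G(s):=\E(1-s)^{d_\rho}$. The two tree models enter only through $G$ and a constant $D$:
\[
G(s)=(1-s)^d,\quad D:=\frac{d}{k-2}\quad\text{for }\mathcal{T}_d;
\qquad\quad
G(s)=e^{-ds},\quad D:=\frac{d}{k-1}\quad\text{for }\mathcal{T}_{\pois(d)}.
\]
We also set
\[
\mu:=(k-1)\,G\Big(\frac1{k-1}\Big),\qquad c_k:=3-2\sqrt2-\frac1{k-1}>0 .
\]

\subsection{\texorpdfstring{$k$}{k}-colouring model and the Hellinger affinity}

The affinity of two probability measures $\nu,\nu'$ on a countable set is
\begin{equation}\label{eq:affinity}
A(\nu,\nu'):=\sum_y\sqrt{\nu(y)\nu'(y)}=1-\frac12\sum_y\big(\sqrt{\nu(y)}-\sqrt{\nu'(y)}\big)^2 .
\end{equation}
It is multiplicative over product measures. Since $\min\{a,b\}\le\sqrt{ab}$, it also satisfies $\dtv(\nu,\nu')\ge1-A(\nu,\nu')$.

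Regard the children of each vertex as ordered, and let $Y_n:=(T_n,\sigma_{L_n})$ be the observation at level $n$. Let $P_n^i$ be the law of $Y_n$ given $\sigma_\rho=i$, and let $Q_n^i:=\frac1{k-1}\sum_{j\ne i}P_n^j$. Define
\[
B_n:=(k-1)\,A(P_n^1,P_n^2),\qquad H_n:=(k-1)\big(1-A(Q_n^1,Q_n^2)\big).
\]
Because $T$ is independent of $\sigma_\rho$,
\begin{equation}\label{eq:tv}
\Delta_n=\dtv(P_n^1,P_n^2)\ge1-\frac{B_n}{k-1}.
\end{equation}
Our goal is therefore an upper bound on $B_n$.

\begin{lem}\label{lem:rec}
We have $B_1=\mu$, and $B_{n+1}\le\mu\,e^{D(1-H_n)}$ for all $n\ge0$.
\end{lem}

\begin{proof}
The observation $Y_{n+1}$ consists of $d_\rho$ and the level-$n$ observations in the $d_\rho$ subtrees of the root. Given $d_\rho$ and $\sigma_\rho=i$, these are independent with law $Q_n^i$. The law of $d_\rho$ does not depend on $i$, so multiplicativity gives
\[
B_{n+1}=(k-1)\E\big[A(Q_n^1,Q_n^2)^{d_\rho}\big]=(k-1)\,G\Big(\frac{H_n}{k-1}\Big).
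\]
As $Q_0^i$ is uniform on $[k]\setminus\{i\}$, we have $H_0=1$ and hence $B_1=\mu$. For $\mathcal{T}_{\pois(d)}$ the right-hand side above equals $\mu e^{D(1-H_n)}$. For $\mathcal{T}_d$ it equals $\mu\big(1+\frac{1-H_n}{k-2}\big)^d$, which is at most $\mu e^{D(1-H_n)}$.
\end{proof}

The recursion is closed by the following estimate, which we prove in Section~\ref{sec:proof}.

\begin{thm}\label{thm:gain}
For every $n\ge1$,
\[
1-H_n\le B_n-\frac{c_k\,\mu}{2+\mu}.
\]
\end{thm}

\subsection{Iterating the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda:=D\mu$. In both models $\mu\le ke^{-d/k}$ and $D\le d/(k-2)$. Since $ze^{-z}$ decreases for $z\ge1$, every $d$ satisfying \eqref{eq:regime} has
\[
\mu\le\frac{1}{\log k},\qquad
\lambda\le\frac{k}{k-2}\cdot\frac{\log k+\log\log k+\beta^*}{\log k}\,e^{-\beta^*}=(1+o_k(1))\,e^{-0.97}.
\]
Now $3-2\sqrt2>\frac16$ and $\frac1{12e}>0.03$. So there is a $k_0$, independent of $d$, such that for $k\ge k_0$,
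\[
\frac{c_k}{2+\mu}\ge\frac1{12}\qquad\text{and}\qquad\lambda\le\exp\Big(-1+\frac1{12e}\Big).
\]
The second inequality implies $\lambda e^{-\lambda/12}\le e^{-1}$. Indeed, this is immediate if $\lambda\le1/e$, and otherwise $\lambda/12>1/(12e)$.

Put $y_n:=DB_n$. By Lemma~\ref{lem:rec} and Theorem~\ref{thm:gain}, $y_1=\lambda\le1$ and
\[
y_{n+1}\le\lambda\exp\Big(y_n-\frac{c_k\lambda}{2+\mu}\Big)\le\lambda e^{-\lambda/12}e^{y_n}\le e^{y_n-1}\qquad(n\ge1).
\]
By induction $y_n\le1$ for all $n\ge1$. Thus $B_n\le1/D\le(k-1)/d$, and \eqref{eq:tv} gives $\Delta_n\ge1-1/d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gain}}\label{sec:proof}

\subsection{Reformulating the recursion}

Let $X_n$ be the posterior distribution of the root, with coordinates $X_n^{(i)}:=P(\sigma_\rho=i\mid Y_n)$. By Bayes' rule, the densities of $P_n^i$ and $Q_n^i$ with respect to the law of $Y_n$ are $kX_n^{(i)}$ and $\frac{k}{k-1}(1-X_n^{(i)})$ respectively. The coordinates of $X_n$ are exchangeable, so the two expressions in \eqref{eq:affinity} give
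\begin{align}
B_n&=k(k-1)\E\sqrt{X_n^{(1)}X_n^{(2)}}=2\E\sum_{i<j}\sqrt{X_n^{(i)}X_n^{(j)}},\label{eq:B}\\
H_n&=\frac k2\E\Big(\sqrt{1-X_n^{(1)}}-\sqrt{1-X_n^{(2)}}\Big)^2
=\frac1{k-1}\E\sum_{i<j}\Big(\sqrt{1-X_n^{(i)}}-\sqrt{1-X_n^{(j)}}\Big)^2.\label{eq:H}
\end{align}
We will compare $B_n+H_n$ with
\[
\eps_n:=\E\big[1-\max_iX_n^{(i)}\big],
\]
the probability of error when $\sigma_\rho$ is estimated by its most likely value given $Y_n$.

\subsection{An inequality on the simplex}

\begin{lem}\label{lem:simplex}
Let $(x_1,\dots,x_k)$ be a probability vector and let $t:=1-\max_ix_i$. Then
\[
2\sum_{i<j}\sqrt{x_ix_j}+\frac1{k-1}\sum_{i<j}\big(\sqrt{1-x_i}-\sqrt{1-x_j}\big)^2\ge1+c_kt .
\]
\end{lem}

\begin{proof}
Assume that $x_1=1-t$ is the largest coordinate, so that $\sum_{j\ge2}x_j=t$. In both sums we keep only the pairs with $i=1$. Let $m:=\max\{t,1-t\}$. From $\sqrt{x_1x_j}\ge x_j$ and $\sum_{j\ge2}\sqrt{x_j}\ge\sqrt t$ we get
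\[
\sum_{j\ge2}\sqrt{x_1x_j}\ge\max\big\{t,\sqrt{t(1-t)}\big\}=\sqrt{tm}.
\]
In the second sum, for each $j\ge2$,
\[
\big(\sqrt t-\sqrt{1-x_j}\big)^2=t+1-x_j-2\sqrt{t(1-x_j)}\ge(1-\sqrt t)^2-x_j .
\]
The left-hand side of the lemma is therefore at least
\[
2\sqrt{tm}+(1-\sqrt t)^2-\frac t{k-1}=1+t-2\sqrt t\,(1-\sqrt m)-\frac t{k-1}.
\]
Finally, $m\ge\frac12$ and $1-m\le\min\{t,\frac12\}\le\sqrt{t/2}$, so
\[
\sqrt t\,(1-\sqrt m)=\frac{\sqrt t\,(1-m)}{1+\sqrt m}\le\frac{t/\sqrt2}{1+1/\sqrt2}=(\sqrt2-1)\,t .
\]
Substituting this in the previous display gives $1+c_kt$.
\end{proof}

\subsection{The probability of error}

\begin{lem}\label{lem:error}
For every $n\ge1$ we have $\eps_n\ge\mu/(2+\mu)$.
\end{lem}

\begin{proof}
Let $N$ be the number of colours used neither by the root nor by its children. Given $Y_1$, the colour $\sigma_\rho$ is uniform on the $N+1$ colours absent from $L_1$, and is conditionally independent of $Y_n$. Any estimator based on $Y_n$ is thus correct with conditional probability at most $1/(N+1)$. Hence $\eps_n\ge\E\frac{N}{N+1}$.

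Given $\sigma_\rho$, a fixed set of $r$ other colours is absent from $L_1$ with probability $G(\frac r{k-1})$. In both models $G(2s)\le G(s)^2$ for $0\le s\le\frac12$, so
\[
\E N=\mu,\qquad\E[N(N-1)]=(k-1)(k-2)\,G\Big(\frac2{k-1}\Big)\le\mu^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\mu^2=(\E N)^2\le\E\Big[\frac N{N+1}\Big]\,\E[N(N+1)]\le\eps_n(\mu^2+2\mu).\qedhere
\]
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Apply Lemma~\ref{lem:simplex} to $X_n$ and take expectations. By \eqref{eq:B}, \eqref{eq:H} and Lemma~\ref{lem:error},
\[
B_n+H_n\ge1+c_k\eps_n\ge1+\frac{c_k\,\mu}{2+\mu}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
D.~Achlioptas and A.~Coja-Oghlan.
Algorithmic barriers from phase transitions.
In \emph{Proc.\ 49th IEEE Symposium on Foundations of Computer Science}, 2008.

\bibitem{BVVW}
N.~Bhatnagar, J.~Vera, E.~Vigoda and D.~Weitz.
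Reconstruction for colorings on trees.
\emph{SIAM J.\ Discrete Math.} 25, 2011. arXiv:0711.3664.

\bibitem{BS}
L.~Budzynski and G.~Semerjian.
The asymptotics of the clustering transition for random constraint satisfaction problems.
\emph{J.\ Stat.\ Phys.} 181, 2020. arXiv:1911.09377.

\bibitem{EKPS}
W.~Evans, C.~Kenyon, Y.~Peres and L.~J.~Schulman.
Broadcasting on trees and the Ising model.
\emph{Ann.\ Appl.\ Probab.} 10, 2000.

\bibitem{KM}
A.~Khandekar and R.~J.~McEliece.
A lower bound on the iterative decoding threshold of irregular LDPC code ensembles.
In \emph{Proc.\ Conference on Information Sciences and Systems}, 2002.

\bibitem{MM}
M.~M\'ezard and A.~Montanari.
Reconstruction on trees and spin glass transition.
\emph{J.\ Stat.\ Phys.} 124, 2006. arXiv:cond-mat/0512295.

\bibitem{Mol}
M.~Molloy.
The freezing threshold for $k$-colourings of a random graph.
In \emph{Proc.\ 44th ACM Symposium on Theory of Computing}, 2012.

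\bibitem{MP}
E.~Mossel and Y.~Peres.
Information flow on trees.
\emph{Ann.\ Appl.\ Probab.} 13, 2003.

\bibitem{Sem}
G.~Semerjian.
On the freezing of variables in random constraint satisfaction problems.
\emph{J.\ Stat.\ Phys.} 130, 2008. arXiv:0705.2147.

\bibitem{Sly}
A.~Sly.
Reconstruction of random colourings.
\emph{Comm.\ Math.\ Phys.} 288, 2009. arXiv:0802.3487.

\bibitem{SZ}
A.~Sly and Y.~Zhang.
Reconstruction of colourings without freezing.
arXiv:1610.02770, 2016.

\bibitem{WKP}
C.-C.~Wang, S.~R.~Kulkarni and H.~V.~Poor.
Finite-dimensional bounds on $\mathbb{Z}_m$ and binary LDPC codes with belief propagation decoders.
\emph{IEEE Trans.\ Inform.\ Theory} 53, 2007. arXiv:cs/0610052.

\bibitem{WYYZ}
C.~Wang, Y.~Yin, Y.~Yu and Y.~Zhang.
Single-variable connectivity in random $k$-SAT.
arXiv:2611.05981, 2026.

\bibitem{ZK}
L.~Zdeborov\'a and F.~Krzakala.
Phase transitions in the coloring of random graphs.
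\emph{Phys.\ Rev.\ E} 76, 2007.

\end{thebibliography}

\end{document}
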